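# Computational Complexity and Approximation Algorithms for Continuous Majorization

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider $n$ labeled bodies, each holding a value, and transfers that move two values toward each other without passing equality. The reachability problem asks whether such transfers can turn one given state into another. This relation is known as continuous majorization. The energy problem, posed by Fisch and Rax in 1993, asks for the minimum of a linear function over the reachable states.

We prove that both decision problems are strongly NP-complete. They are solvable in polynomial time if no three bodies have to reverse their order, and they are hard even if no four do. Hardness persists under inverse-polynomial errors. It also extends to continuous thermomajorization, which characterizes the population changes achievable by Markovian thermal processes. Let $L$ be the binary input length. For normalized inputs, we solve both problems up to additive error $\varepsilon$ in $2^{\operatorname{poly}(1/\varepsilon)}\operatorname{poly}(L)$ time. The dependence on $1/\varepsilon$ cannot be made polynomial unless $\mathrm P=\mathrm{NP}$.

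## 1 Introduction

Two bodies in thermal contact approach a common temperature, but the colder one never becomes the hotter one. Zylka [13] studied which temperature distributions can be attained by repeated contacts. The same operation describes income transfers from rich to poor [12], energy extraction from a plasma by waves [2, 6], and, with weights, memoryless thermalization of a quantum system [9].

We address the two basic computational questions about this operation. The first is whether a given target state is reachable from a given initial state. The second is how far a linear energy function can be decreased. The largest decrease is called the *diffusive free energy*.

If bodies may be relabeled for free, reachability coincides with majorization [5, 10], and sorting answers both questions. With fixed labels, two bodies can change their relative order only by becoming equal. Each such event causes an irreversible loss, and the losses depend on the order of the events.

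**Our results.** Let $\kappa$ be the largest number of bodies whose order has to be completely reversed. We show that both problems are polynomial-time solvable for $\kappa\le2$ and strongly NP-complete for $\kappa=3$. Hence, unless $\mathrm{NP}=\mathrm{coNP}$, no family of entropy inequalities or other conditions gives polynomial-time verifiable certificates for all impossible transitions. Unless $\mathrm P=\mathrm{NP}$, the diffusive free energy has no fully polynomial-time approximation scheme (FPTAS). We also prove NP-hardness of continuous thermomajorization for nondegenerate energy levels.

Both reductions let many low-valued bodies pass through a row of high-valued bodies. A few marked pairs in the row must also change their order. Each marked pair adds a bump to the prefix sums of the final state. The instance fixes the variance of this bump, and the transfer sequence chooses its location. Fitting all bumps under a given curve encodes 3-Partition. Bumps at the same location have slightly smaller total mass, and this saving encodes Exact Cover in the energy problem.

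For a fixed error, we show that it suffices to search over the motion of a constant number of bodies. Table 1 lists the resulting bounds.

**Table 1.** Results for reachability and energy minimization with equal weights.

| Setting | Upper bound | Hardness |
|---|---|---|
| Exact, $\kappa\le2$ | Polynomial time (Cor. 4) | — |
| Exact, unrestricted | In NP (Cor. 4) | Strongly NP-complete already for $\kappa=3$ (Thms. 8, 10) |
| Additive error $\varepsilon$ | $2^{\operatorname{poly}(1/\varepsilon)}\operatorname{poly}(L)$ time (Thm. 12) | No $\operatorname{poly}(L,1/\varepsilon)$ time unless $\mathrm P=\mathrm{NP}$ (Thms. 8, 10) |

**Related work.** Thon and Wallace [12] showed that the extreme points of the convex hull of the reachable set arise by averaging bodies of adjacent rank, with no pair averaged twice. Theorem 3(ii) follows from their work, and we include a short proof. Hay, Schiff, and Fisch [6] used this description to reduce energy minimization to $O(n^{n^2})$ candidates. They call the problem NP-hard, but they infer this from the size of the search space and give no reduction. Lostaglio and Korzekwa [9] gave a finite algorithm for continuous thermomajorization and ran it up to dimension seven. We know of no earlier hardness proof for either problem.

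Häggström and Hirscher [4] proved NP-hardness of a related problem in which transfers are confined to the edges of an input graph. Sato, Wu, and Yagiura [14] proved hardness for gas transfers that go from supplies to demands and stop at prescribed targets. Our model has no such restrictions on which a reduction could rely. We use the prefix-sum recurrence for a cascade from [14], together with their argument that monotone prefix-sum updates preserve majorization.

Our approximation algorithm uses the known fact that two finely divided bodies can almost exchange their temperatures [11]. Kolmes and Fisch [8] showed that diffusion matches free rearrangement in the continuum limit.

## 2 Model and Basic Properties

### 2.1 States and Transfers

A *state* $x\in\mathbb R^n$ assigns a value to each body $1,\ldots,n$. A *transfer* selects two bodies $i,j$ and a number $\lambda\in[0,1/2]$ and performs the update

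$$(x_i,x_j)\longmapsto\bigl((1-\lambda)x_i+\lambda x_j,\ \lambda x_i+(1-\lambda)x_j\bigr).$$

The case $\lambda=1/2$ is an *averaging*. A state is *reachable* from $x$ if a finite sequence of transfers produces it.

For positive weights $\gamma_1,\ldots,\gamma_n$, a *$\gamma$-transfer* moves two values toward each other, at most to equality, and preserves $\gamma_ix_i+\gamma_jx_j$. Unequal weights occur only in Lemma 1 and Corollary 9.

### 2.2 Orders and the Decision Problems

All inputs are binary-encoded rationals of total length $L$.

- **Reachability.** Given $x$ and $y$, is $y$ reachable from $x$?
- **Minimum Energy.** Given $x$, energies $e_1,\ldots,e_n$, and a threshold $\theta$, does some reachable $y$ satisfy $\sum_ie_iy_i\le\theta$?

An *order* is a list of all bodies. It *sorts* a state if the values are non-decreasing along the list. Throughout, $\sigma$ is an order that sorts $x$. For Reachability, $\tau$ is an order that sorts $y$. For Minimum Energy, $\tau$ lists the bodies by non-increasing energy. Ties are broken arbitrarily. Two bodies are *inverted* if $\sigma$ and $\tau$ order them differently, and $\kappa$ is the largest size of a set of pairwise inverted bodies.

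For example, Table 2 shows two ways to reverse the order of $x=(0,16,32)$. Theorem 3 will show that the midpoint $(19,16,13)$ of their outcomes is unreachable, although $x$ majorizes it.

**Table 2.** Two averaging sequences from $(0,16,32)$.

| Averaged pairs | First state | Second state | Outcome |
|---|---|---|---|
| $\{1,2\},\{1,3\},\{2,3\}$ | $(8,8,32)$ | $(20,8,20)$ | $(20,14,14)$ |
| $\{2,3\},\{1,3\},\{1,2\}$ | $(0,24,24)$ | $(12,24,12)$ | $(18,18,12)$ |

### 2.3 Basic Properties

**Majorization.** Let $x^\uparrow$ be the non-decreasing rearrangement of $x$, and let $S_h(x)$ be the sum of its first $h$ entries. We write $x\succeq y$ if $S_h(x)\le S_h(y)$ for all $h$, with equality for $h=n$. Each $S_h$ is concave and symmetric, so no transfer decreases it.

**Stability.** A fixed sequence of transfers is a doubly stochastic linear map. It commutes with common scaling and translation of the values. It does not increase $\ell_1$ or $\ell_\infty$ distances.

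**Commutation.** Averagings of disjoint pairs commute. Hence the outcome of a sequence of averagings is determined by the order in which each body meets its partners.

The next lemma is the classical transfer argument of [5], with weights.

**Lemma 1.** *Let $\tau$ sort $y$. Suppose that $\sum_{l\le h}\gamma_{\tau_l}(u_{\tau_l}-y_{\tau_l})\le0$ for all $h$, with equality for $h=n$. Then at most $n$ $\gamma$-transfers, computable in polynomial time, turn $u$ into $y$.*

*Proof.* Number the bodies along $\tau$. If $u\ne y$, let $j$ be the first index with $u_j>y_j$. The inequality for $h=j$ gives an index $i<j$ with $u_i<y_i$. Thus $u_i<y_i\le y_j<u_j$. Transfer from $j$ to $i$ until one of them reaches its target value. Only the sums with $i\le h<j$ change, and all their terms remain nonpositive. The hypothesis is preserved, and the number of correct entries increases. ∎

## 3 Dominance of Reduced Words

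A *word* $w=h_1\cdots h_\ell$ has letters in $\{1,\ldots,n-1\}$. Letter $h$ acts on an order by swapping the bodies at positions $h$ and $h+1$. A word is *reduced* if it swaps no pair of bodies twice. A reduced word leading from $\sigma$ to $\tau$ swaps exactly the inverted pairs, so it has at most $\binom n2$ letters.

Deleting a letter that swaps $a$ and $b$ exchanges their roles in the rest of the word. In particular, deleting two swaps of the same pair preserves the final order. This is the deletion property of the symmetric group [1].

For a sorted vector, let $P_h$ replace entries $h$ and $h+1$ by their mean, and put $P_w=P_{h_\ell}\cdots P_{h_1}$. The operator $P_h$ preserves sortedness. It changes only one prefix sum:

$$S_h\longmapsto\tfrac12(S_{h-1}+S_{h+1}).\tag{1}$$

This update is monotone in the prefix sums, and $u\succeq P_hu$. Consequently,

$$P_{w'}u\succeq P_wu\quad\text{for every subsequence }w'\text{ of }w.\tag{2}$$

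To *execute* a word, start with an order that sorts the state and average each pair of bodies as it is swapped. The current order always sorts the current state. The sorted outcome from $x$ is $P_wx^\uparrow$.

The following lemma allows an error $\xi$, which we need for unequal weights.

**Lemma 2.** *Let $z:[0,1]\to\mathbb R^n$ be continuous and let $\xi\ge0$. Suppose that $S_h(z(t))\le S_h(z(t'))+\xi$ for all $h$ and all $t\le t'$. If $\sigma$ sorts $z(0)$ and $\tau$ sorts $z(1)$, then some reduced word $w$ from $\sigma$ to $\tau$ satisfies*

$$S_h(P_wz(0)^\uparrow)\le S_h(z(1))+n^2\xi\quad\text{for all }h.$$

*Proof.* Call a word $h_1\cdots h_\ell$ *timed up to $t$* if there are times $t_1\le\cdots\le t_\ell\le t$ such that entries $h_a$ and $h_a+1$ of $z(t_a)^\uparrow$ are equal for every $a$. Call $t$ *good* if such a word leads from $\sigma$ to an order that sorts $z(t)$. Two orders sorting the same state are connected by adjacent swaps of equal values. At a good time, we can therefore reach every order that sorts $z(t)$.

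Each $t$ has a neighborhood in which every order sorting $z(t')$ also sorts $z(t)$. If $t'\le t\le t''$ lie in this neighborhood and $t'$ is good, then so are $t$ and $t''$. Time $0$ is good. Hence the supremum of the good times is good and equals $1$.

Take a shortest timed word $w$ from $\sigma$ to $\tau$. Every subsequence of a timed word is timed, because the condition refers to positions and not to bodies. The deletion property shows that $w$ is reduced.

Compare the vector obtained after $a$ letters with $z(t_a)^\uparrow$. Advancing to the next time adds at most $\xi$ to the largest excess of a prefix sum. Applying $P_{h_a}$ to both vectors adds nothing by (1), and it fixes $z(t_a)^\uparrow$. Time is advanced $\ell+1\le n^2$ times in total. ∎

**Theorem 3.** *Let $w$ range over the reduced words from $\sigma$ to $\tau$.*

*(i) The state $y$ is reachable from $x$ if and only if $P_wx^\uparrow\succeq y$ for some $w$.*

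*(ii) The minimum reachable energy equals $\min_w\sum_he_{\tau_h}(P_wx^\uparrow)_h$.*

*Proof.* (i) Increasing $\lambda$ gradually in each transfer gives a path to which Lemma 2 applies with $\xi=0$. Conversely, execute $w$ and apply Lemma 1.

(ii) Take a reachable state and an order that sorts it. If this order differs from $\tau$, it has two adjacent bodies that $\tau$ orders oppositely. Average and swap them. Value moves toward the body that is later in $\tau$, so the energy does not increase. Finitely many such steps give a reachable state $y$ sorted by $\tau$. Summation by parts yields

$$\sum_he_{\tau_h}y_{\tau_h}=e_{\tau_n}S_n(y)+\sum_{h<n}(e_{\tau_h}-e_{\tau_{h+1}})S_h(y).\tag{3}$$

The coefficients in the last sum are nonnegative. By (i), executing some $w$ gives energy at most that of $y$. ∎

In particular, allowing only averagings does not change the minimum energy.

**Corollary 4.** *Both problems belong to NP. They are solvable in polynomial time if $\kappa\le2$.*

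*Proof.* A reduced word is a certificate. Evaluating it multiplies denominators by at most $2^{n^2}$.

Suppose that $\kappa\le2$. The bodies inverted with a given body all start on the same side of it, and no two of them are inverted. It therefore meets them in the same order in every reduced word from $\sigma$ to $\tau$. By commutation, all these words have the same outcome, and it suffices to evaluate one. ∎

## 4 Complexity of Reachability and Energy Minimization

### 4.1 Sweeps and Profiles

Take $K$ *cells* and $N$ *carriers*, with $n=K+N$. Cell $j$ starts at value $2j$, and carrier $q$ starts at value $-2q$. Thus $\sigma$ lists carriers $N,\ldots,1$ and then cells $1,\ldots,K$. Mark $k$ disjoint pairs of cells $\{j_i,j_i+1\}$, and put $r_i=K+1-j_i$. The order $\tau$ lists the cells, with each marked pair reversed, and then carriers $N,\ldots,1$. These orders have $\kappa=3$.

*Sweep $q$* averages carrier $q$ with cells $1,\ldots,K$ in this order. A *plan* is a vector $(q_1,\ldots,q_k)\in\{0,\ldots,N\}^k$. It performs sweeps $1,\ldots,N$ and averages marked pair $i$ after exactly $q_i$ sweeps. The *center* of pair $i$ is $t_i=q_i+1+r_i$.

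The *baseline* performs only the sweeps. By induction, carrier $q$ and cell $j$ both have value $2(j-q)$ after they meet. The sorted baseline outcome $\bar y$ therefore has consecutive differences $2$, except that $\bar y_K=\bar y_{K+1}$. For a plan with outcome $u$, let $D_h=S_h(u)-S_h(\bar y)$.

Let $Z_r$ count the tails before the $r$th head in fair coin tosses. For $r\ge1$ and $t\ge0$, define

$$\nu_r(t)=\Pr[Z_r=t]=\binom{t+r-1}{t}2^{-t-r},$$

and put $\nu_r(t)=0$ for all other integers. The variable $X_r=Z_r-r$ has mean $0$ and variance $2r$. Finally, define

$$I(u,d)=\tfrac12(\nu_{u+2}-2\nu_{u+1}+\nu_u)(u+d-1).$$

**Lemma 5.** *The vectors $P_wx^\uparrow$, for reduced words from $\sigma$ to $\tau$, are exactly the sorted outcomes of plans. For a plan, define the masses $m_l$ and the profile $f$ by*

$$m_l=1+\sum_{i:\,r_i>r_l}m_i\,I(r_i-r_l,\,t_l-t_i),\qquad f(q)=\sum_im_i\Pr[t_i+X_{r_i}=q].\tag{4}$$

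*Then all $m_l$ and $D_h$ are nonnegative, $f(q)=0$ for $q\le0$, and*

$$D_{n-q}=f(q)\quad(1\le q\le N),\qquad\sum_{h=1}^KD_h=\sum_{q>N}f(q).\tag{5}$$

*Proof.* A reduced word swaps each carrier with each cell and swaps each marked pair. It makes no other swaps. The cells of a marked pair have equal values just after their swap, so we may exchange their names then. With this convention, every carrier meets cells $1,\ldots,K$ in order, and every cell meets carriers $1,\ldots,N$ in order. The cells of pair $i$ are adjacent when they meet, so they have met the same number $q_i$ of carriers. By commutation, the outcome is that of the plan $(q_i)$. Conversely, every plan executes a reduced word from $\sigma$ to $\tau$.

Let $F(q,j)$ be the sum of the first $j$ cell values after sweep $q$. Let $F^+(q,j)$ be this sum after the marked averagings with $q_i=q$ have also been performed. By conservation, carrier $q$ arrives at cell $j$ with value $-2q+F^+(q-1,j-1)-F(q,j-1)$. This gives the cascade recurrence, as in [14],

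$$F(q,j)=\tfrac12\bigl(F(q,j-1)+F^+(q-1,j)\bigr)-q.$$

Let $E$ and $E^+$ be the deviations of $F$ and $F^+$ from the baseline. For now, define $m_i\ge0$ as half the difference of pair $i$ just before it is averaged. Then $E(0,j)=E(q,0)=0$, and

$$E(q,j)=\tfrac12\bigl(E(q,j-1)+E^+(q-1,j)\bigr).\tag{6}$$

Here $E^+-E$ equals $m_i$ at $(q_i,j_i)$ and vanishes elsewhere. Pascal's identity gives the solution

$$E(q,j)=\sum_im_i\,\nu_{j-j_i+1}(q-q_i-1).$$

Adjacent cells differ by $2$ between baseline sweeps. Hence

$$m_l=1+\tfrac12\bigl(E(q_l,j_l+1)-2E(q_l,j_l)+E(q_l,j_l-1)\bigr),$$

which is (4). We also have $E(q,K)=f(q)$.

Carriers $1,\ldots,q$ occupy the last $q$ final positions. By conservation, their total deviation is $-E(q,K)$, so $D_{n-q}=f(q)$. For $h\le K$, we have $D_h=E^+(N,h)\ge0$. Summing (6) over $j$ gives

$$\sum_{j=1}^KE(q,j)=\sum_{j=1}^KE^+(q-1,j)-f(q).$$

Therefore $\sum_{h\le K}D_h=\sum_im_i-\sum_{q\le N}f(q)=\sum_{q>N}f(q)$. ∎

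### 4.2 Estimates and Parameters

All implied constants below are absolute. Appendix A proves the following estimates.

**Lemma 6.**

*(i) We have $\nu_r(t)=O(r^{-1/2})$ and $I(u,d)=O(u^{-3/2})$. For $u\ge3$, the number $J(u):=-I(u,0)$ is positive and is $\Theta(u^{-3/2})$.*

*(ii) If positive integers $r_1,r_2,r_3,\bar r\in[V,V+v]$ satisfy $r_1+r_2+r_3=3\bar r$, with $V,v$ positive integers, then for all $z$,*

$$\sum_{a=1}^3\Pr[X_{r_a}=z]=3\Pr[X_{\bar r}=z]+O(v^2V^{-5/2}).$$

*(iii) We have $\mathbb E\exp\bigl(|X_r|/(2\sqrt r)\bigr)=O(1)$.*

*(iv) For $0\le l\le6$, there is a rational polynomial $\chi_l$ of degree $2l$ with $\mathbb E\chi_l(X_r)=r^l$ for all $r\ge1$.*

Both reductions use an integer $T$ that is polynomial in the source size and exceeds a sufficiently large absolute constant. We do not optimize the exponents. Set

$$\Lambda=T^{160},\qquad W=T^{85},\qquad\eta=T^{-400},\qquad K=2T^8\Lambda,\qquad N=2K.$$

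Thus $n=6T^{168}$. There are $k\le T$ marked pairs, and the $r_i$ are distinct positive multiples of $\Lambda$, each at most $K$.

There are also $g\le T$ *stations* $c_s=K+4sW$, for $1\le s\le g$. *Window $s$* is the interval $[c_s-W,c_s+W]$. Consecutive windows are at distance $2W$, and all windows lie in $[K,N-2]$. A plan can choose any station as the center of any marked pair.

For $r\le K$, we have $W/\sqrt r\ge T/\sqrt2$. Lemma 6(iii) therefore implies

$$\mathbb E\bigl[|X_r|^l;\ |X_r|\ge W/4\bigr]=O(K^6e^{-T/24})\le\eta^2\qquad(0\le l\le12).\tag{7}$$

Lemma 6(i), the convergence of $\sum_aa^{-3/2}$, and induction in (4) show that every plan satisfies

$$m_i=1+O(\Lambda^{-3/2})\quad\text{for all }i.\tag{8}$$

### 4.3 Strong NP-Completeness of Reachability

An instance of Distinct 3-Partition consists of distinct positive integers $\alpha_1,\ldots,\alpha_{3g}$ with sum $gB$. It asks for a partition into triples of sum $B$. This problem is strongly NP-complete [7].

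**Lemma 7.** *From a unary instance of Distinct 3-Partition, we can construct in polynomial time states $x,y\in\{1,\ldots,n^4\}^n$ with equal sums and $\kappa=3$. The entries of $x$ are distinct, and those of $y$ differ pairwise by at least $2$. The reduced words $w$ from $\sigma$ to $\tau$ satisfy the following.*

*(i) For a yes-instance, some $w$ has $S_h(P_wx^\uparrow)\le S_h(y)-\frac12$ for all $0<h<n$.*

*(ii) If some $w$ has $S_h(P_wx^\uparrow)\le S_h(y)+2$ for all $h$, the instance is a yes-instance.*

*Proof.* Multiply the source numbers by $3$, so that $3$ divides $B$. Choose $T\ge\max\{3g,B,\alpha_1,\ldots,\alpha_{3g}\}$ and put

$$k=3g,\qquad r_i=(T^8+\alpha_i)\Lambda,\qquad\bar r=(T^8+B/3)\Lambda,\qquad\delta=T^{-97}.$$

For $q$ in window $s$, let $\beta(q)$ be $3\Pr[c_s+X_{\bar r}=q]+\delta$, rounded up to a multiple of $\eta$. Put $\beta(q)=0$ outside the windows. Define budgets by

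$$b_0=b_n=0,\qquad b_K=\eta,\qquad b_h=\beta(n-h)+2\eta\quad\text{for all other }h.$$

The target is $y_{\tau_h}=\bar y_h+b_h-b_{h-1}$.

All budgets are $o(1)$ by Lemma 6(i). Consecutive target values thus differ by $2+o(1)$, except at positions $K,K+1$, where they differ by $2\eta$. Hence $\tau$ sorts $y$, and $S_h(y)-S_h(\bar y)=b_h$.

At the end, we divide all values by $\eta$ and translate them so that the smallest initial value is $1$. All entries then become positive integers at most $1+2n/\eta\le n^4$. Before this scaling, the inequalities in (i) and (ii) read $D_h\le b_h-\eta/2$ and $D_h\le b_h+2\eta$.

**Completeness.** Given a partition, center the three pairs of triple $s$ at $c_s$. By (7) and (8), the total mass that the pairs place outside their own windows is at most $2k\eta^2$. Apply Lemma 6(ii) with $V=T^8\Lambda$ and $v=T\Lambda$. In window $s$, we obtain

$$f(q)=3\Pr[c_s+X_{\bar r}=q]+O(T^{-98})\le\beta(q).$$

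Equation (5) now gives $D_h\le b_h-\eta/2$ for all $0<h<n$.

**Soundness.** Suppose that a plan has $D_h\le b_h+2\eta$ for all $h$. By (5), $f(q)\le\beta(q)+4\eta$ in every window, and $f$ has total mass at most $4n\eta$ outside the windows. Thus $Y_i=t_i+X_{r_i}$ misses all windows with probability $O(n\eta)$. By (7), the interval of radius $W/4$ around $t_i$ must meet a window. It meets only one, which we call $s(i)$.

Write $s=s(i)$, so that $|t_i-c_s|\le5W/4$. We have $|Y_i-c_s|\le3W/2$ when $|X_{r_i}|<W/4$, and $|Y_i-c_s|\le6|X_{r_i}|$ otherwise. Outcomes outside window $s$ therefore contribute $O(n\eta W^2+\eta^2)=o(1)$ to $\mathbb E(Y_i-c_s)^2$. This expectation is at least the variance $2r_i$. Moreover, $m_ir_i=r_i+o(1)$ by (8). Summing over the pairs assigned to $s$ gives

$$\sum_{i:\,s(i)=s}\bigl(2r_i-o(1)\bigr)\le\sum_{|z|\le W}z^2f(c_s+z)\le6\bar r+O(\delta W^3).$$

Here $\delta W^3=\Lambda/T^2$. Dividing by $2\Lambda$ and using integrality yields

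$$\sum_{i:\,s(i)=s}(T^8+\alpha_i)\le3T^8+B.$$

Each window therefore receives at most three pairs, and hence exactly three. Each resulting triple has sum at most $B$. The total is $gB$, so every triple has sum $B$. ∎

**Theorem 8.** *Reachability is strongly NP-complete, even for $\kappa=3$ and positive integer values at most $n^4$. On such instances, it is NP-hard to distinguish a reachable target from one at $\ell_1$ distance more than $1$ from every reachable state.*

*Proof.* Corollary 4 gives membership in NP. Apply Lemma 7. For a yes-instance, $y$ is reachable by Theorem 3(i). Conversely, suppose that a reachable $y'$ has $\|y'-y\|_1\le1$. Then $\tau$ sorts $y'$, and $S_h(y')\le S_h(y)+1$ for all $h$. Theorem 3(i) and Lemma 7(ii) show that the source is a yes-instance. ∎

We next allow unequal weights. A distribution $p$ *thermomajorizes* $p'$ if some stochastic matrix that fixes $\gamma$ maps $p$ to $p'$. It *continuously thermomajorizes* $p'$ if there is a continuous path from $p$ to $p'$ on which every point thermomajorizes all later points [9]. The $\gamma_i$ are Gibbs weights, so distinct weights correspond to nondegenerate energy levels.

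**Corollary 9.** *Deciding continuous thermomajorization is NP-hard, even for the distinct weights $\gamma_i=1+in^{-9}$. Hardness persists if, in every no-instance, the target has $\ell_1$ distance at least $1/(2n^5)$ from all attainable distributions.*

*Proof.* Take $x,y$ from Lemma 7. Let $\tilde y=y+\mu\mathbf 1$, where $\mu$ is chosen so that $\sum_i\gamma_i\tilde y_i=\sum_i\gamma_ix_i$. Then $|\mu|\le n^{-4}$. Normalize $(\gamma_ix_i)_i$ and $(\gamma_i\tilde y_i)_i$ by their common sum, which is at most $2n^5$.

For a yes-instance, execute the word of Lemma 7(i) with weighted means. Each weighted mean differs from the ordinary mean by at most $n^{-4}$. By stability, the outcome is within $n^{-2}$ of the unweighted outcome in every coordinate. Passing to weighted prefix sums and to $\tilde y$ thus changes the slack $1/2$ by $O(1/n)$. Lemma 1 reaches $\tilde y$ exactly. Performing these $\gamma$-transfers gradually gives the required path.

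Conversely, take any continuously thermomajorizing path from the initial distribution. Undo the normalization and write it as $(\gamma_iz_i(t))_i$. Later values $z_i$ are convex combinations of earlier ones, so they stay in $[1,n^4]$. Write $(a)_+=\max\{a,0\}$. By Jensen's inequality, $\sum_i\gamma_i(a-z_i(t))_+$ is non-increasing in $t$. For $a\in[1,n^4]$, it differs from the unweighted sum by an amount in $[0,n^{-3}]$. Since

$$S_h(z)=\max_{a\in[1,n^4]}\Bigl(ha-\sum_i(a-z_i)_+\Bigr),$$

Lemma 2 applies with $\xi=n^{-3}$. If $\|z(1)-\tilde y\|_1\le1$, then $\tau$ sorts $z(1)$, and we obtain a word with $S_h(P_wx^\uparrow)\le S_h(y)+1+O(1/n)$ for all $h$. By Lemma 7(ii), the source is a yes-instance. Normalization gives the stated distance. ∎

### 4.4 Strong NP-Completeness of Energy Minimization

An instance of Exact Cover by 3-Sets consists of triples $C_1,\ldots,C_g\subseteq\{1,\ldots,k\}$. It asks whether some of them partition $\{1,\ldots,k\}$, and it is NP-complete [3].

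We represent elements by marked pairs and triples by stations. The energies force each element to choose a triple that contains it. Pairs at the same station reduce their total mass by (4). We charge prices that this saving cancels only when all three elements of a triple choose it.

**Theorem 10.** *Minimum Energy is strongly NP-complete, even for $\kappa=3$, positive integer values at most $2n+1$, and distinct nonnegative integer energies at most $n^5$. Unless $\mathrm P=\mathrm{NP}$, neither the minimum energy nor the diffusive free energy has an FPTAS.*

*Proof.* Corollary 4 gives membership in NP. Choose $T\ge\max\{k,g\}$ and put $r_i=i\Lambda$. For $i\ne l$, define

$$u_i=1+2r_i,\qquad U=\sum_iu_i,\qquad\omega_{il}=u_{\min\{i,l\}}\,J(|i-l|\Lambda).$$

By Lemma 6(i), $\omega_{il}\ge T^{-82}$ and $\omega_{il}=O(T^{-79})$. For $i\in C_s$, define the price $\pi_{s,i}=\frac12\sum_{l\in C_s\setminus\{i\}}\omega_{il}$.

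**Construction of the energies.** Let $R_s$ be the polynomial of degree at most two with $R_s(i)=\pi_{s,i}$ for $i\in C_s$. By Lagrange's formula, its coefficients and its values on $[1,k]$ are $O(T^{-77})$. Put

$$p_s(t)=R_s(t)+T^{-67}\prod_{i\in C_s}(t-i)^2=\sum_{l=0}^6p_{s,l}t^l.$$

The coefficients of $p_s$ are $O(T^{-61})$. We have $p_s(i)=\pi_{s,i}$ for $i\in C_s$, and $p_s(i)\ge T^{-67}/2$ for every other element $i$.

Using Lemma 6(iv), define $\phi_s(z)=\sum_lp_{s,l}\Lambda^{-l}\chi_l(z)$. Since $W^2/\Lambda=T^{10}$,

$$\mathbb E\phi_s(X_{r_i})=p_s(i),\qquad\phi_s(z)=O(1/T)\quad\text{for }|z|\le W.\tag{9}$$

For $|z|\le W$, let $H(c_s+z)$ be $1+z^2+\phi_s(z)$, rounded to a multiple of $\eta$. Put $H(q)=1+W^2$ outside the windows. Thus $H$ is positive. Define the energies by $e_{\tau_n}=0$ and

$$e_{\tau_h}-e_{\tau_{h+1}}=\begin{cases}H(n-h),&h\ne K,\\2(1+W^2),&h=K.\end{cases}$$

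All these numbers are computable in polynomial time.

**Cost of a plan.** By Theorem 3(ii) and Lemma 5, some plan attains the minimum energy. Define the *cost* of a plan as its energy minus $\sum_he_{\tau_h}\bar y_h$. The deviation $D_K$ occurs in both identities in (5), which explains its doubled coefficient. Equations (3)–(5) give

$$\text{cost}=\sum_qH(q)f(q)=\sum_im_iG_i(t_i),\qquad G_i(t):=\mathbb EH(t+X_{r_i}).$$

Let $d$ be the distance from the integer $t$ to the nearest station $c_s$. We estimate $G_i(t)$ by (7) and (9).

- If $d=0$, then $G_i(t)=u_i+p_s(i)+O(\eta)$.
- If $1\le d\le W/2$, then $G_i(t)\ge u_i+d^2-o(1)\ge u_i+\frac12$.
- If $d>W/2$, then $H(t+X_{r_i})\ge W^2/16$ whenever $|X_{r_i}|<W/4$. Hence $G_i(t)\ge W^2/32\ge u_i+\frac12$.

Call a plan *admissible* if every $t_i$ is a station $c_{s(i)}$ with $i\in C_{s(i)}$. In all cases $G_i(t_i)\ge u_i$. In an inadmissible plan, one of these inequalities has slack at least $T^{-68}$. By (8), its cost is at least

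$$\bigl(1-O(\Lambda^{-3/2})\bigr)(U+T^{-68})\ge U+T^{-68}-O(T^{-78}).\tag{10}$$

Now consider an admissible plan. The three probabilities in $I(u,d)$ are $\Pr[X_{u+a}=d-1-a]$ for $a=0,1,2$. For pairs at different stations, they are at most $\eta^2$ by (7). Equations (4) and (8) therefore give

$$m_l=1-\sum_{i>l,\ s(i)=s(l)}J\bigl((i-l)\Lambda\bigr)+O(\eta).$$

Multiply by $G_l(t_l)=u_l+\pi_{s(l),l}+O(\eta)$ and sum over $l$. Two elements $i,l$ at the same station save $\omega_{il}$. This cancels the term $\omega_{il}/2$ in each of their prices. What remains is

$$\text{cost}=U+\frac12\sum_l\ \sum_{i\in C_{s(l)},\ s(i)\ne s(l)}\omega_{il}+O(T^{-200}).\tag{11}$$

**Completeness.** Given an exact cover, center each element at the station of its triple. The double sum in (11) is empty. The cost is at most $U+T^{-100}$.

**Soundness.** Suppose that a plan has cost at most $U+T^{-83}$. It is admissible by (10). Every $\omega_{il}$ is at least $T^{-82}$, so the double sum in (11) is empty. Thus a triple chosen by one element is chosen by all three of its elements. The chosen triples form an exact cover.

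Finally, choose the threshold corresponding to cost $U+T^{-100}$. Divide the energies by $\eta$, add $2N+1$ to every value, and adjust the threshold accordingly. The energies become integers of size $O(nW^2/\eta)\le n^5$. Yes-instances and no-instances are separated by an energy gap of at least $1$. The minimum energy and the free energy both lie in $[0,3n^7]$, so an FPTAS for either would detect this gap. ∎

## 5 Approximation Algorithms

After normalization, Theorems 8 and 10 give hardness for an inverse-polynomial additive error. We now show that every fixed error is achievable in polynomial time. The first step is to rearrange small values almost without loss.

**Lemma 11.** *Let $M\ge2$ be an integer and let $u$ be a probability vector. Let $v$ arise from $u$ by permuting entries of size at most $M^{-5}$. In time polynomial in $M$ and the input length, we can find averagings that take $u$ to within $\ell_1$ distance $O(1/M)$ of $v$.*

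*Proof.* Every permutation is a product of two involutions of the same set. By stability, it suffices to exchange the values in a family of disjoint pairs.

First consider $m=M^2$ carriers of value $0$ and $m$ cells of value $1$. Perform all $m$ sweeps, as in the counterflow exchange of [11]. By induction, carrier $q$ and cell $j$ have value $\Pr[Z_j\ge q]$ after they meet. The $\ell_1$ distance from a perfect exchange is

$$2\sum_{q=1}^m\Pr[Z_m<q]=\mathbb E|X_m|\le\sqrt{2m}.$$

For a general pair with values $a>b$, let $\hat a$ be the least number of the form $M^{-5}(1-1/M)^s$, with integer $s\ge0$, that is at least $a$. Round $b$ down to a multiple $\hat b$ of $\hat a/M$. Both rounding errors are at most $\hat a/M$. Divide the pairs with the same $(\hat a,\hat b)$ into groups of $m$, leaving fewer than $m$ over.

Perform the sweeps in each group. By stability, the error in a group is at most $\hat a\sqrt{2m}+4m\hat a/M\le6m\hat a/M$. Since $\hat a\le2a$, these errors total at most $12/M$. Leaving the other pairs unchanged costs at most

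$$2(M+1)m\sum_{s\ge0}M^{-5}(1-1/M)^s=O(1/M).\qquad∎$$

**Theorem 12.** *Let $x$ be a probability vector and let $0<\varepsilon<1$. Each of the following tasks can be performed in $2^{\operatorname{poly}(1/\varepsilon)}\operatorname{poly}(L)$ time.*

*(i) Given $y$, either report correctly that $y$ is unreachable or find transfers that end within $\ell_1$ distance $\varepsilon$ of $y$.*

*(ii) Given $e\in[0,1]^n$, find transfers whose final energy exceeds the minimum by at most $\varepsilon$.*

*Proof.* Let $M=\lceil C/\varepsilon\rceil$ for a sufficiently large constant $C$, and put $d=M^5$. If $n\le2d$, enumerate all reduced words and use Theorem 3. Assume that $n>2d$.

Call a word *compatible* if it leads from some order $\sigma'$ to some order $\tau'$ that agree with $\sigma$ and $\tau$, respectively, in the last $d$ positions. For a given word, these conditions prescribe at most $2d$ entries of $\sigma'$. We can therefore test compatibility and find $\sigma',\tau'$ in polynomial time. Call a word *short* if it has at most $d^2$ letters, all greater than $n-2d$. There are $2^{O(d^2\log d)}$ short words.

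We claim that every word from $\sigma$ to $\tau$ has a short compatible subsequence. Take a shortest compatible subsequence, leading from $\sigma'$ to $\tau'$. It is reduced by the deletion property. It swaps no two bodies that both lie outside the last $d$ positions of $\tau'$. Otherwise we could delete that letter and exchange the two bodies in $\tau'$. The same argument applies to $\sigma'$.

In each swap of a reduced word, the body moving down started above its partner, and the body moving up ends above its partner. Hence the former is among the last $d$ bodies of $\sigma'$, and the latter is among the last $d$ bodies of $\tau'$. There are thus at most $d^2$ swaps. A body that moves down starts above position $n-d$ and moves down at most $d$ times. Every letter is therefore greater than $n-2d$, which proves the claim.

For (i), search for a short compatible word $w$ with $P_wx^\uparrow\succeq y$. If none exists, then $y$ is unreachable by Theorem 3(i), the claim, and (2). Otherwise, let $x'$ and $y'$ be the rearrangements of $x$ and $y$ sorted by $\sigma'$ and $\tau'$. Executing $w$ and applying Lemma 1 takes $x'$ exactly to $y'$. The rearrangements from $x$ to $x'$ and from $y'$ to $y$ move only entries of size at most $1/d$. Approximate both by Lemma 11 and concatenate the three transfer sequences. By stability, the final error is $O(1/M)\le\varepsilon$.

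For (ii), choose a short compatible word that minimizes $\sum_he_{\tau_h}(P_wx^\uparrow)_h$. By the claim, (2), (3), and Theorem 3(ii), this value is at most the minimum reachable energy. Set $y_{\tau_h}=(P_wx^\uparrow)_h$ and apply the construction in (i). An $\ell_1$ error of $\varepsilon$ changes the energy by at most $\varepsilon$. ∎

## 6 Conclusion

Majorization can be tested by sorting, but its continuous version is strongly NP-complete. The same holds for the decision version of the diffusive free energy problem. In both cases, the complexity changes as soon as three bodies have to reverse their order. Theorems 8, 10, and 12 show that every fixed additive error is achievable in polynomial time, whereas some inverse-polynomial error is not, unless $\mathrm P=\mathrm{NP}$.

Our upper bounds use equal weights, because the operator $P_h$ then depends only on positions. For arbitrary Gibbs weights, Corollary 9 gives NP-hardness. It remains open whether that problem belongs to NP and whether Theorem 12 extends to it.

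## Appendix A Estimates for Negative Binomial Distributions

We prove Lemma 6. The variable $Z_r$ is a sum of $r$ independent copies of $Z_1$, which has mean $1$ and variance $2$. The characteristic functions of $Z_1$ and $X_1$ are

$$\psi(\vartheta)=\frac1{2-e^{\mathrm i\vartheta}},\qquad\varphi(\vartheta)=e^{-\mathrm i\vartheta}\psi(\vartheta).$$

For $|\vartheta|\le\pi$ and an absolute constant $c>0$,

$$|\psi|=|\varphi|=\bigl(1+8\sin^2(\vartheta/2)\bigr)^{-1/2}\le e^{-c\vartheta^2},\qquad|\psi-1|\le|\vartheta|,\qquad|\varphi-1|\le\vartheta^2.$$

The last two bounds use $\mathbb EZ_1=1$, $\mathbb EX_1=0$, and $\mathbb EX_1^2=2$.

**(i) Point probabilities and second differences.** Fourier inversion gives

$$\nu_r(t)\le\int_{-\pi}^{\pi}|\psi|^r\,d\vartheta=O(r^{-1/2}),\qquad|I(u,d)|\le\int_{-\pi}^{\pi}|\psi|^u|\psi-1|^2\,d\vartheta=O(u^{-3/2}).$$

We also have $\nu_{r+1}(t)/\nu_r(t)=(t+r)/(2r)$ and $\nu_{u+1}(u-1)=\frac12\binom{2u}u4^{-u}$. Hence

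$$J(u)=\frac{\nu_{u+1}(u-1)}2\Bigl(2-\frac u{u+1}-\frac{2u}{2u-1}\Bigr)=\frac{u-2}{4(u+1)(2u-1)}\binom{2u}u4^{-u}.$$

For $u\ge3$, this is positive and is $\Theta(u^{-3/2})$.

**(ii) Mixtures with the same total variance.** For an integer $0\le s\le v$, the bound $|\varphi|\le1$ implies

$$|\varphi^s-1-s(\varphi-1)|\le s^2|\varphi-1|^2\le v^2\vartheta^4.$$

Apply this with $s=r_a-V$ and with $s=\bar r-V$. The constant and linear terms cancel, leaving

$$\Bigl|\sum_{a=1}^3\varphi^{r_a}-3\varphi^{\bar r}\Bigr|\le6v^2\vartheta^4e^{-cV\vartheta^2}.$$

Fourier inversion bounds the difference of the point probabilities by $O(v^2V^{-5/2})$.

**(iii) Tails.** The function $\log\mathbb Ee^{\lambda X_1}=-\lambda-\log(2-e^\lambda)$ is smooth on $[-1/2,1/2]$. It vanishes at $0$ together with its derivative, so it is $O(\lambda^2)$ on this interval. Taking $\lambda=\pm1/(2\sqrt r)$ gives $\mathbb Ee^{\lambda X_r}=O(1)$. Adding the two bounds proves (iii).

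**(iv) Moment polynomials.** Expand $\mathbb EX_r^{2l}$ over $r$ independent centered summands. A term vanishes if some summand occurs exactly once, so the remaining terms involve at most $l$ distinct summands. Thus $\mathbb EX_r^{2l}$ is a rational polynomial in $r$ of degree $l$, with leading coefficient $2^l(2l-1)!!$. These polynomials form a triangular basis. Expressing $r^l$ in this basis gives the coefficients of $\chi_l$. ∎
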